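\documentclass[letterpaper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Node Thresholds and Uniqueness of Scalar Hairy Black Holes\\ with Inverted Mexican Hat Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Einstein gravity, minimally coupled to a real scalar field with the potential $V=-\Lambda\phi^4+\mu\phi^2$, admits static, spherically symmetric and asymptotically flat hairy black holes. We prove that there are thresholds $3/8=\Lambda_0<\Lambda_1<\cdots$, growing like $n^2$, such that a black hole whose scalar field has $n$ nodes exists if and only if $\Lambda>8\pi G\mu\Lambda_n$, whatever the horizon radius $r_H$. Hence only finitely many node numbers occur at each coupling. For $\mu r_H^2\geq1$ and every coupling above the first threshold, we prove that the nodeless black hole is unique up to the sign of the field and has exactly one unstable radial mode. A black hole with $n$ nodes has at least $n+1$ such modes.
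\end{abstract}

\maketitle

\section{Introduction}

The no-hair theorems of General Relativity forbid a static spherical black hole to carry a minimally coupled real scalar field when the potential $V(\phi)$ is nonnegative \cite{Bek,Sud,HR}. Hairy black holes do appear once $V$ is negative somewhere. Examples are known numerically \cite{NS} and, for special potentials, in closed form, together with radial instabilities \cite{AD}.

One of the simplest potentials of this kind is the inverted Mexican hat $V=-\Lambda\phi^4+\mu\phi^2$, whose black holes were found by Gubser \cite{Gubser}. Chew and Lim \cite{CL} followed the nodeless branch at $\mu r_H^2=1$, computed its properties and found an unstable radial mode. The solitons of the model and the black hole interior were studied later \cite{CL2,CLY}. These results are numerical. They do not decide which couplings support hair, whether other branches exist, or how many modes are unstable. The closest general statement is the conjecture of Hertog \cite{Hertog} that spherical hair exists exactly when the positive energy theorem fails. In his numerical tests on other polynomial potentials he found one solution for each horizon size. His criterion predicts the first threshold below, but it says nothing about nodes, and we know of no proof of the uniqueness he observed.

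In this paper we prove the following statements, with the backreaction treated exactly.
\begin{itemize}
\item A black hole with $n$ nodes exists if and only if $\Lambda>8\pi G\mu\Lambda_n$. The numbers $\Lambda_n$ do not depend on $r_H$ and are determined by one first-order equation (Theorem~\ref{th:ex}).
\item For $\mu r_H^2\geq1$, which includes the case computed in Ref.~\cite{CL}, the nodeless black hole is unique up to $\phi\to-\phi$ (Theorem~\ref{th:un}).
\item This black hole has exactly one unstable radial mode, and every black hole with $n$ nodes has at least $n+1$ (Theorem~\ref{th:modes}).
\end{itemize}

Several of our tools are borrowed. The monotone energy comes from the no-hair proofs \cite{Bek,Sud}. The shooting argument follows Coleman \cite{Coleman} and its nodal version in flat space, where every node number occurs \cite{MTW}. Without gravity, uniqueness for the cubic equation is due to Coffman and Kwong \cite{Coffman,Kwong}. Our proof is modeled on those of Peletier and Serrin \cite{PeS} and of Pucci and Serrin \cite{PuS}, which take the field as independent variable and exploit the monotonicity of $V/V_\phi$. In those works the friction term is prescribed. Here it depends on the solution, and the main new step is a barrier that controls its variation.

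Sec.~\ref{sec:th} sets up the equations. Sec.~\ref{sec:prop} treats the shooting solutions, the thresholds and the radial perturbation. The theorems are proved in Sec.~\ref{sec:res}, and Sec.~\ref{sec:con} concludes.

\section{Theoretical Setting}\label{sec:th}

\subsection{Theory and Ans\"atze}

The action and the metric are those of Ref.~\cite{CL},
\begin{gather}
S=\int d^4x\sqrt{-\mathrm g}\left[\frac{R}{16\pi G}-\frac12\nabla_\alpha\phi\nabla^\alpha\phi-V\right],\qquad V=-\Lambda\phi^4+\mu\phi^2,\\
ds^2=-Ne^{-2\sigma}dt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad N=1-\frac{2m}{r},
\end{gather}
with $\Lambda,\mu>0$. We measure lengths in units of $\mu^{-1/2}$, the field in units of $(8\pi G)^{-1/2}$ and $\Lambda$ in units of $8\pi G\mu$. This amounts to setting $8\pi G=\mu=1$. With a prime for $d/dr$, the field equations are
\begin{equation}\label{ode}
(rN)'=1-r^2V-\tfrac12r^2N\phi'^2,\qquad \sigma'=-\tfrac12r\phi'^2,\qquad (e^{-\sigma}r^2N\phi')'=e^{-\sigma}r^2V_\phi .
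\end{equation}

A \emph{hairy black hole} is a $C^2$ solution on $[r_H,\infty)$, $r_H>0$, with $\phi\not\equiv0$, $N(r_H)=0$ and $N>0$ for $r>r_H$, such that $\phi\to0$, $\sigma\to0$ and $m$ has a finite limit at infinity. Its nodes are the zeros of $\phi$. We write $\phi_H=\phi(r_H)$ and take $\phi_H\geq0$, since $V$ is even.

\subsection{Remarks on the Existence of Hairy Black Holes}

The radial pressure $E=\frac12N\phi'^2-V$ obeys
\begin{equation}\label{Er}
2rE'=-(1+3N+r^2E)\phi'^2,\qquad (rN)'=1+r^2E-r^2N\phi'^2 .
\end{equation}

\begin{lemma}\label{lem:pos}
A hairy black hole has $E>0$ on $[r_H,\infty)$. In particular $\Lambda\phi_H^2>1$ and $N'(r_H)>0$.
\end{lemma}

\begin{proof}
Wherever $r^2E=-1$ we have $(r^2E)'<0$. So if $r^2E\leq-1$ at one radius, this persists, and $rN$ is nonincreasing from there on. That contradicts $N\to1$. Hence $r^2E>-1$ and $E'\leq0$. Since $\sigma$ converges, $\phi'\to0$ along a sequence of radii, so $E\to0$ and $E\geq0$. If $E$ vanished at a finite radius, then $\phi'$, and hence $\phi$, would vanish beyond it, which forces $\phi\equiv0$.
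\end{proof}

At $\Lambda=3/8$ the potential equals $2P_\phi^2-3P^2$ with $P=\phi^2/\sqrt8$. This is the form required by the positive energy theorem \cite{Townsend}, so $3/8$ is the threshold suggested by Ref.~\cite{Hertog}.

\subsection{Ordinary Differential Equations (ODEs)}

Fix $r_H$ and $\phi_H>\Lambda^{-1/2}$. Integrate the first and third of Eqs.~\eqref{ode} from $r_H$, and substitute the first into the third. Because $1-r_H^2V(\phi_H)>0$, the resulting map on the pair $(N/(r-r_H),\phi')$ is a contraction on a short interval, and also on a small complex disc. Thus there is a unique local solution, up to a constant in $\sigma$, and it is analytic in $r$ and in the parameters. We call it a \emph{shooting solution}. By Lemma~\ref{lem:pos}, every hairy black hole is one.

Let $\rho$ be the proper distance from the horizon, and let a dot denote $d/d\rho$. With $U=\sqrt Ne^{-\sigma}$, define
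\begin{gather}
a=\frac{\dot r}{r},\qquad b=\frac{\dot U}{U},\qquad s=b-a,\qquad H=b+2a,\qquad k=\frac1{r^2},\nonumber\\
q=s^2+k,\qquad K=s^2+3k,\qquad \kappa=\frac kq,\qquad p=|\dot\phi|,\qquad w=\frac{p^2}{2E}=1+\frac VE .
\end{gather}
Then Eqs.~\eqref{ode} become
\begin{equation}\label{sys}
\ddot\phi+H\dot\phi=V_\phi,\qquad \dot a=as-\tfrac12p^2,\qquad \dot s=-Hs-k,\qquad \dot k=-2ak,
\end{equation}
with a constraint that has the equivalent forms
\begin{equation}\label{con}
2ab+a^2=E+k,\qquad 2aH=E+k+3a^2,\qquad H^2=K+3E .
\end{equation}
It follows that
\begin{gather}
\dot E=-Hp^2,\qquad \dot H=-q-\tfrac32p^2,\qquad \dot K=-2Hq\leq-\tfrac23HK,\label{mono}\\
\dot b=-Hb-V,\qquad \dot q=-(2H-4a\kappa)q .\label{bq}
\end{gather}
Near the horizon $r-r_H$ is an even analytic function of $\rho$, so
\begin{equation}\label{hor}
b,\,s,\,H=\rho^{-1}+O(\rho),\qquad a=O(\rho),\qquad p=\tfrac12|V_\phi(\phi_H)|\rho+O(\rho^3).
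\end{equation}

The first of Eqs.~\eqref{sys} describes a damped particle with energy $E$ in the double well $-V$. While $E>0$, it can turn only where $\Lambda\phi^2>1$, and there it is accelerated towards $\phi=0$. We call a maximal interval on which $\phi$ is monotone an \emph{arc}, and we count the horizon as a turning point. An arc between two turning points contains exactly one zero of $\phi$.

On each arc put $x=\pm\sqrt\Lambda\,\phi$, with the sign chosen so that $x$ decreases with $\rho$. Let
\begin{equation}
W=\sqrt{\Lambda E},\qquad v(x)=x^2-x^4,\qquad g=\sqrt{3/(2\Lambda)} .
\end{equation}
Where $H>0$, Eqs.~\eqref{con} and \eqref{mono} give
\begin{equation}\label{arc}
\frac{dW^2}{dx}=2\sqrt{g^2W^2+K/2}\;\sqrt{W^2+v}.
\end{equation}
In particular, crossing either half of $[-1,1]$ lowers $W$ by at least $g\int_0^1\sqrt v\,dx=g/3$.

\section{Properties of the Scalar Hairy Black Holes}\label{sec:prop}

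\subsection{Basic Properties}

We say that a shooting solution \emph{stalls} if $E$ reaches zero at finite $\rho$. Let $\mathcal N$ be the number of zeros of $\phi$ in the region where $E>0$.

\begin{lemma}\label{lem:shoot}
\begin{enumerate}
\item[(i)] A shooting solution exists, with $a>0$ and $H>0$ outside the horizon, as long as $E\geq0$. The number $\mathcal N$ is finite.
\item[(ii)] If it does not stall, it is a hairy black hole. Then $\phi$ and $\dot\phi$ decay exponentially in $\rho$, and $w\to\infty$.
\item[(iii)] The conditions ``$\mathcal N\geq j$'' and ``the solution stalls with $\mathcal N=j$'' are open in $(\phi_H,\Lambda,r_H)$. Near a black hole with $j$ nodes, $\mathcal N\leq j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) While $E\geq0$, the constraint prevents $a$ from vanishing and gives $H>0$. So $E$, $H$ and $K$ decrease. Together with $-V\leq E$ and $3a=H-s$, this bounds all variables in Eqs.~\eqref{sys}. Each complete arc lowers $W$ by at least $2g/3$, so there are finitely many arcs.

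(ii) On the last arc $\phi$ converges. Hence so does $p^2=2(E+V)$, and its limit must be zero. The limit of $\phi$ is therefore a critical point of $V$ at which $V\leq0$, namely $0$. Thus $E\to0$.

For large $\rho$ we have $p^2\geq2V\geq\phi^2$, so $\phi=O(e^{-\rho})$. Let $\bar p=\sup_{[\rho,\infty)}p$. Then
\[
E=\int_\rho^\infty Hp^2\,d\rho\leq H\bar p\,|\phi|,\qquad \bar p^2\leq2E+2\phi^2,
\]
so $p=O(\phi)$ and $E=O(H\phi^2)$. Next, $\dot K\leq-\frac23K^{3/2}$ gives $K\leq9/\rho^2$. Therefore $r\to\infty$, $H\to0$, $w\to\infty$ and $a\to0$, so that $r=e^{o(\rho)}$. It follows that $\dot m=\frac12r^3a(\frac12p^2+V)$ is integrable and $N\to1$. Then $\dot\sigma=-rp^2/(2\sqrt N)$ is integrable as well, and we can normalize $\sigma(\infty)=0$.

(iii) The zeros of $\phi$ are simple. At a stall $\phi\neq0$, since otherwise $\phi=\dot\phi=0$, and $E$ passes to strictly negative values. Both openness claims now follow from continuous dependence. For a black hole with $j$ nodes, choose a point beyond the last node where $W<g/3$. Nearby solutions have $j$ zeros before this point. If they have one more, they lack the energy to reach $|x|=1$ afterwards, so they cannot turn again.
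\end{proof}

\subsection{The Planar Trajectory}

We compare shooting solutions with \emph{auxiliary motions}. These are solutions of $\ddot\phi+\sqrt{3E+K}\,\dot\phi=V_\phi$ with $E>0$ and a constant $K\geq0$. They obey Eq.~\eqref{arc} too.

\begin{lemma}\label{lem:order}
Consider two motions, shooting or auxiliary, with $g_1\geq g_2$ and with $K_1\geq K_2$ throughout the parts compared. Suppose that $W_1>W_2$ at some $x$ on an arc of each, and follow both backwards, towards larger $x$. Then $W_1>W_2$ as long as the second arc lasts. If the first arc reaches a turning point, the second reaches one at smaller $x$, and $W_1>W_2$ holds again on the preceding arcs, if there are any.

The same is true if $W_1,W_2\to0$ as $x\downarrow0$, provided $K_2=0$ and either $g_1>g_2$ or $K_1>0$.
\end{lemma}

\begin{proof}
The right side of Eq.~\eqref{arc} increases with $W$, $g$ and $K$. So the positive gap $W_1^2-W_2^2$ cannot decrease with $x$, and $W_1^2+v>W_2^2+v\geq0$. If the turning points are $X^{(1)}>X^{(2)}$, then on the preceding arcs, at $x=-X^{(2)}$,
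\[
W_1^2\geq-v(X^{(1)})>-v(X^{(2)})=W_2^2 .
\]
In the last case, $dW_1/dx>g_2\sqrt{W_1^2+v}$ and $dW_2/dx=g_2\sqrt{W_2^2+v}$. The function $\sqrt{W^2+v}$ is $1$-Lipschitz in $W$ for $0\leq x\leq1$, so $W_1>W_2$ for small $x>0$.
\end{proof}

The \emph{planar trajectory} is the motion with $K=0$ that ends in the vacuum:
\begin{equation}\label{planar}
\frac{dW}{dx}=g\sqrt{W^2+x^2-x^4},\qquad W(0)=0 .
\end{equation}
This is the superpotential equation of a flat domain wall \cite{Townsend,ST}. We continue it through its turning points and number its arcs backwards. Arc $0$ runs from $x=0$ to the first zero $X_0>1$ of the square root. Arc $j$ starts at $x=-X_{j-1}$ with the value of $W$ just reached, and runs to the next zero $X_j$. If an arc never turns, we set its $X_j$ and all later ones to $\infty$. Define
\begin{equation}\label{defL}
\Lambda_n=\inf\{\Lambda:X_n(\Lambda)<\infty\},\qquad I(W)=\int_{\mathbb R}\sqrt{(W^2+v)_+}\,dx,\qquad C=\int_0^\infty\frac{dW}{I(W)},
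\end{equation}
where $t_+=\max(t,0)$. The function $I$ is continuous and increasing, with $I(0)=2/3$. Restricting its integral to $x^4\leq W^2/2$ shows $I(W)\geq W^{3/2}$, so $C$ is finite.

\begin{proposition}\label{prop:thr}
$X_n(\Lambda)<\infty$ if and only if $\Lambda>\Lambda_n$, and $X_n\to\infty$ as $\Lambda\downarrow\Lambda_n$. Moreover,
\begin{equation}
\Lambda_0=\frac38,\qquad \frac65\leq\Lambda_1<\Lambda_2<\cdots,\qquad \lim_{n\to\infty}\frac{\Lambda_n}{n^2}=\frac{3}{2C^2}.
\end{equation}
\end{proposition}

\begin{proof}
By Gronwall's inequality, $W(1/2)$ on arc $0$ depends continuously on $\Lambda$. From that point on, the second-order equation of motion is smooth and its turning points are nondegenerate. So the set where $X_n<\infty$ is open. By Lemma~\ref{lem:order} it contains every $\Lambda$ larger than one of its elements. This proves the first claim.

\emph{The first threshold.} For $g=2$, that is $\Lambda=3/8$, the solution is $W=x^2$, which never turns. For $g<2$, Lemma~\ref{lem:order} gives $W<x^2$, so $dW/dx\leq gx$. Then $W^2+v\leq x^2-(1-g^2/4)x^4$, and $X_0<\infty$.

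\emph{An escape criterion.} Suppose an arc passes $x=0$ with
\begin{equation}\label{esc}
W=c>0,\qquad 2c+1\geq4/g^2 .
\end{equation}
We have $(x^2+c)^2+v=(2c+1)x^2+c^2$, so $x^2+c$ is a strict subsolution of the equation in \eqref{planar} for $x\geq0$. Hence this arc never turns.

For $\Lambda=6/5$ we have $g=\sqrt5/2$, and the criterion reads $c\geq1.1$. Arc $0$ has $W(1)\geq g/3$, and arc $1$ has $dW/dx\geq gW$ on $[-1,0]$. So arc $1$ has $W(0)\geq ge^g/3>1.1$, and $\Lambda_1\geq6/5$.

\emph{Counting the arcs.} Let $J$ be the number of finite $X_j$, and put $W_j=\sqrt{-v(X_j)}$. Integration over arc $j\geq1$ gives
\begin{equation}\label{step}
gI(W_{j-1})\leq W_j-W_{j-1}\leq gI(W_j).
\end{equation}
Fix $W_*>0$ and let $g\to0$. Since $dW/dx\leq g(W+\frac12)$, every arc that starts with $W\leq W_*$ turns within a bounded range of $x$ and changes $W$ by $O(g)$. By Eq.~\eqref{step}, each such arc with $j\geq1$ contributes $g(1+o(1))$ to $\int dW/I$, uniformly in $j$. So the number of arcs needed to pass $W_*$ is $g^{-1}[\int_0^{W_*}dW/I+o(1)]$.

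If a later arc $j$ turns, the escape criterion requires $t=g\sqrt{W_{j-1}}<\sqrt2$. Eq.~\eqref{step} gives $W_j\geq(1+t)W_{j-1}$, whence $W_{j-1}^{-1/2}-W_j^{-1/2}\geq g/5$. There are thus at most $5/(g\sqrt{W_*})$ such arcs. Letting $W_*\to\infty$ yields
\begin{equation}\label{count}
gJ\to C\qquad\text{as }\Lambda\to\infty .
\end{equation}
In particular, each $\Lambda_n$ is finite and $\Lambda_n\to\infty$.

\emph{Strict ordering.} Suppose that $n=0$ or $\Lambda_n>\Lambda_{n-1}$. At $\Lambda=\Lambda_n$, arc $n$ exists and never turns. By continuous dependence, $X_n\to\infty$ as $\Lambda\downarrow\Lambda_n$. Arc $n+1$ then satisfies Eq.~\eqref{esc} for $\Lambda$ slightly above $\Lambda_n$, so $\Lambda_{n+1}>\Lambda_n$. By induction the sequence is strictly increasing. Hence $J=n$ at $\Lambda=\Lambda_n$, and Eq.~\eqref{count} gives the stated limit.
\end{proof}

\subsection{The Radial Perturbation}

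Perturb $\phi$ by $\psi(r)e^{-i\omega t}$ and $N$ by $N_1(r)e^{-i\omega t}$, keeping $r$ as the areal radius. With $z=r\phi'=\dot\phi/a$, the $tr$ Einstein equation gives $N_1=-Nz\psi$. The static scalar equation can be written as $N\phi''+(1+N-r^2V)\phi'/r=V_\phi$. Linearizing it and restoring the time derivative, we find
\begin{equation}\label{L}
L\psi\equiv\ddot\psi+H\dot\psi-\left[V_{\phi\phi}+2zV_\phi-(k-V)z^2\right]\psi=-\omega^2U^{-2}\psi .
\end{equation}
For $Z=r\psi$ and $dr_*=d\rho/U$ this becomes\footnote{The sign of $V_{\phi\phi}$ in $V_R$ is misprinted in the arXiv version of Ref.~\cite{CL}.}
\begin{equation}\label{schr}
-\frac{d^2Z}{dr_*^2}+V_RZ=\omega^2Z,\qquad V_R=U^2\left[V_{\phi\phi}+2zV_\phi-(k-V)z^2+(1-N)k-V\right].
\end{equation}
On a hairy black hole $V_R$ is bounded, and it tends to $0$ at the horizon and to $2$ at infinity. The essential spectrum in $L^2(dr_*)$ is therefore $[0,\infty)$. The \emph{unstable radial modes} are the eigenfunctions with $\omega^2<0$.

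The static variation $\psi=\partial\phi/\partial\phi_H$, at fixed $r$, $r_H$ and $\Lambda$, solves $L\psi=0$ with $\psi(r_H)=1$. Indeed, for any static variation, $Y=r(N_1+Nz\psi)$ obeys $Y'=-\frac12r\phi'^2Y$, and here $Y(r_H)=0$.

We now rewrite this variation on the \emph{first descent} of a shooting solution, meaning the part of the first arc where $\phi>0$ and $E>0$. There $\phi$ can serve as the independent variable. Let $\delta$ denote $\partial/\partial\phi_H$ at fixed $\phi$, and put
\begin{equation}
\xi=-\delta\ln r,\qquad \epsilon=\delta E,\qquad h=\delta H .
\end{equation}
Then $\psi=z\xi$, $\delta k=2k\xi$ and $\delta p=\epsilon/p$. Also $\delta N=-Nz\psi-rN'\xi=-2r^2ab\,\xi$. Since $N=r^2a^2$, this means $\delta a=-s\xi$. Varying the constraint \eqref{con} gives
\begin{equation}\label{vcon}
2ah=\epsilon+2q\xi,\qquad \delta q=2Hh-3\epsilon-4k\xi .
\end{equation}
Applying $\delta$ to $d\ln r/d\phi=-a/p$, $dE/d\phi=Hp$ and $dH/d\phi=q/p+\frac32p$, we obtain
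\begin{equation}\label{lin}
\dot\xi=s\xi+\frac{a\epsilon}{p^2},\qquad \dot\epsilon=-H\epsilon-p^2h,\qquad \dot h=-(2H-4a\kappa)h+\left(\frac q{p^2}+\frac32-2\kappa\right)\epsilon .
\end{equation}

Define $f=-V_\phi/p$ and $D=f-(1-w)H$, so that $\dot p=(f-H)p$ and $\dot w=2wD$. Where $\epsilon\neq0$, the ratio $\ell=p^2h/\epsilon$ satisfies
\[
\dot\ell=\ell^2+(2f-3H+4a\kappa)\ell+q+(3-4\kappa)wE .
\]
Put $\nu=wH-\ell$. Using $H^2-3E=K$ and $aH-E=k-as$, we arrive at
\begin{gather}
\dot\nu=-\nu^2+(2D-H+4a\kappa)\nu+4w\kappa sb+(w-1)(wK+q),\label{ric}\\
\frac{d}{d\rho}\ln\frac{\epsilon}{E}=(w-1)H+\nu .\label{eE}
\end{gather}

At the horizon, Eq.~\eqref{Er} gives $\epsilon=-V_\phi-E'/\phi'=\frac12|V_\phi(\phi_H)|>0$. By Eq.~\eqref{vcon}, $p^2h=p^2\epsilon/(2a)-pq\psi$. Together with Eq.~\eqref{hor} this shows that
\begin{equation}\label{nuhor}
\nu=\rho^{-1}+O(\rho),\qquad D=\rho^{-1}+O(\rho).
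\end{equation}

\section{Results and Discussions}\label{sec:res}

\subsection{Existence and the Number of Nodes}

\begin{theorem}\label{th:ex}
Let $r_H>0$ and $n\geq0$. A hairy black hole with horizon radius $r_H$ and exactly $n$ nodes exists if and only if $\Lambda>\Lambda_n$. Every such black hole has $\sqrt\Lambda\,\phi_H>X_n(\Lambda)$.
\end{theorem}

\begin{proof}
\emph{Necessity.} A black hole with $n$ nodes has $n+1$ arcs, and $W\to0$ as $x\downarrow0$ on the last one. Since $K>0$, Lemma~\ref{lem:order} applies with the planar trajectory as the second motion. Arcs $0,\dots,n$ of that trajectory all turn, and $X_n<\sqrt\Lambda\,\phi_H$. Hence $\Lambda>\Lambda_n$.

\emph{Large $\phi_H$ gives many zeros.} Let $\Lambda>\Lambda_n$. Consider the auxiliary motion with $K=\eta^3$ and $W(0)=\eta$, followed backwards from $x=0$. It obeys $dW/dx=\tilde g\sqrt{W^2+v}$ with $g^2\leq\tilde g^2\leq g^2+\eta/2$. By the continuity argument in Proposition~\ref{prop:thr}, its arcs $0,\dots,n$ turn if $\eta>0$ is small. Fix such an $\eta$, and let $X$ be the turning point of arc $n$.

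On the first arc of a shooting solution, as long as $V\leq0$, we have $p^2\leq2E\leq2\Lambda\phi_H^4$. Eq.~\eqref{mono} then gives
\[
\frac{dK}{d\phi}\geq\frac23K\sqrt{\frac{K+3E}{2E}}\geq\max\left\{\frac{\sqrt2\,K^{3/2}}{3\sqrt\Lambda\,\phi_H^2},\ \sqrt{\frac23}\,K\right\}.
\]
We use the first bound on $[\phi_H-1,\phi_H]$ and the second one afterwards. The result is
\begin{equation}
K\leq18\Lambda\phi_H^4\exp\left[-\sqrt{2/3}\,(\phi_H-1-\phi)\right],\qquad \Lambda^{-1/2}\leq\phi\leq\phi_H-1 .
\end{equation}
For large $\phi_H$, therefore, $K\leq\eta^3$ from the moment the solution passes $x=X$.

Suppose that such a solution had $\mathcal N\leq n$. Let $j\leq n$ be the number of its turning points outside the horizon. On its last arc $W\to0$ at some $x_*\in[-1,1]$, and $x_*\geq0$ if $j=n$. Arc $n-j$ of the auxiliary motion is defined at $x_*$ and has $W\geq\eta$ there. Apply Lemma~\ref{lem:order} with the auxiliary motion as the first motion. It shows that the first arc of the shooting solution begins at some $x<X$, which is false. So $\mathcal N\geq n+1$ for large $\phi_H$.

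\emph{Shooting.} If $\phi_H$ is close to $\Lambda^{-1/2}$, then $W<g/3$ at the horizon and $\mathcal N=0$. Hence
\[
\alpha=\inf\{\phi_H:\mathcal N\geq n+1\}
\]
is finite and exceeds $\Lambda^{-1/2}$. By Lemma~\ref{lem:shoot}(iii), the solution with $\phi_H=\alpha$ has $\mathcal N=j\leq n$, and it does not stall. So it is a hairy black hole. Nearby solutions have $\mathcal N\leq j+1$, and some of them have $\mathcal N\geq n+1$. Thus $j=n$.
\end{proof}

In physical units, hair exists exactly for $\Lambda>3\pi G\mu$. This corrects the expectation of Ref.~\cite{CL} that every positive $\Lambda$ is allowed. As $\Lambda$ decreases to $\Lambda_n$, the black holes with $n$ nodes disappear with $\phi_H\to\infty$. By Eq.~\eqref{count}, the number of allowed node numbers grows like $C\sqrt{2\Lambda/3}$, so the infinite tower of flat space returns only as $G\to0$.

\subsection{Uniqueness of the Nodeless Black Hole}

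Throughout this subsection $\Lambda>3/8$ and $r_H\geq1$, so that $k\leq1$. We work on the first descent of an arbitrary shooting solution and write $\Gamma=\sqrt q$. The aim is to show that $\epsilon>0$, by bounding $\nu$ from below.

We first record three inequalities:
\begin{equation}\label{signs}
k+as>0,\qquad b>0,\qquad s^2<k\ \text{ whenever } s<0 .
\end{equation}
To prove them, note that $s$ starts positive and that $\dot s=-k$ at any zero, so $s$ changes sign at most once. The first inequality is clear for $s\geq0$. It persists for $s<0$ because
\[
\frac{d}{d\rho}(k+as)=-3a(k+as)-\tfrac12sp^2 .
\]
If $b\leq0$, then $a^2\leq-as<k$, and the constraint would give $E<0$. Finally, $s<0<b$ implies $|s|<a$, so $s^2<a|s|<k$.

\begin{lemma}\label{lem:apriori}
On the initial interval where $w<1$, define $\Delta$ by $D=(1-w)(\Gamma+\Delta)$. Then $\Delta\geq2wk/\Gamma$.
\end{lemma}

\begin{proof}
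On this interval $y=\Lambda\phi^2>1$. The function $\Psi=H+\Gamma+\Delta=f/(1-w)$ equals $EV_\phi/(pV)$. Differentiation gives
\[
\dot\Psi=\Psi\left[(1-2w)H-(1-w)\Psi\right]+\Sigma,\qquad (1-w)\Sigma=\frac{V_\phi^2-VV_{\phi\phi}}{|V|}=4y+2+\frac4{y-1}.
\]
We subtract $\dot H=-q-w(H^2-K)$ and $\dot\Gamma=-(H-2a\kappa)\Gamma$ to find
\begin{equation}\label{Delta}
\dot\Delta=\Sigma-H\Delta-(1-w)(2\Gamma\Delta+\Delta^2)-2wk-\frac{2ak}{\Gamma}.
\end{equation}
Near the horizon $\Delta$ is an odd analytic function of $\rho$, and Eq.~\eqref{Delta} gives $\Delta=\frac14\Sigma(0)\rho+O(\rho^3)$. Since $\Delta_0=2wk/\Gamma=O(\rho^3)$, we have $\Delta>\Delta_0$ at first.

We have $\dot\Delta_0=\Delta_0(2D+H-2a-2a\kappa)$. At a point where $\Delta=\Delta_0$, therefore,
\[
\dot\Delta-\dot\Delta_0=\Sigma-k\left[\frac{4ws}{\Gamma}+2w+(1-w)(8w+12\kappa w^2)\right]-2a\sqrt{k\kappa}\,\bigl[1+2w(2-\kappa)\bigr].
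\]
The first bracket is at most $w(14+4w-12w^2)\leq15w$. Since $\sqrt\kappa\,(2-\kappa)<3/2$, the last term is at most $2a(1+3w)$ in magnitude.

To bound $a$, use Eqs.~\eqref{con} and \eqref{signs}, which give $3a^2=E+k-2as<E+3k$. Also $(1-w)E=y(y-1)/\Lambda$. Hence
\[
(1-w)a^2\leq\tfrac89y(y-1)+1\leq y^2 .
\]
Finally, $15w(1-w)<4$ and $(1+3w)\sqrt{1-w}\leq16/9$ on $[0,1]$. Altogether,
\[
(1-w)(\dot\Delta-\dot\Delta_0)\geq\frac{4y}9+\frac4{y-1}-2\geq\frac49+\frac83-2>0 .
\]
So $\Delta-\Delta_0$ cannot have a first zero.
\end{proof}

\begin{lemma}\label{lem:barrier}
On the whole first descent, $\epsilon>0$ and $\nu>0$.
\end{lemma}

\begin{proof}
Define
\begin{equation}
\lambda=\frac{k}{k+s_+b}\in(0,1],\qquad \gamma=\lambda b,\qquad \nu_0=w\gamma+(1-w)_+\Gamma .
\end{equation}
The function $\nu_0$ is positive and continuous. It is smooth except at the points where $s=0$ or $w=1$, each of which occurs at most once. Let $\mathcal F$ be the right side of Eq.~\eqref{ric} evaluated at $\nu_0$, minus $\dot\nu_0$. We show that $\mathcal F\geq0$.

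\emph{Step 1: the function $\gamma$.} From $1/\gamma=1/b+s_+/k$ and $\dot b=-Hb+(1-w)E$ we get
\[
\dot\gamma=\gamma_1+(1-w)\lambda^2E,\qquad \gamma_1=-\gamma^2\left[\frac Hb+\frac{d}{d\rho}\frac{s_+}{k}\right].
\]
Put $B=4\kappa sb-\gamma^2-(H-4a\kappa)\gamma-\gamma_1$. For $s<0$ we have $\gamma=b$ and $\gamma_1=-Hb$. Since $\kappa>1/2$ by Eq.~\eqref{signs},
\begin{equation}
B=(4\kappa-1)b^2>0 .
\end{equation}
For $s>0$ let $\beta=sb/k$. Then $1/\lambda=1+\beta$, $d(s/k)/d\rho=-(1+\beta)$ and $s/\lambda+a=b/\kappa$. Hence
\begin{equation}
B=\gamma^2\left[4(1+\beta)-1-\frac{H\beta}{b}-(1+\beta)\right]=\frac{2\gamma^2}{\kappa}>0 .
\end{equation}
Below we also use $E-b^2=2a^2-q$, which is a form of the constraint.

\emph{Step 2: the region $w>1$.} Here $\nu_0=w\gamma$, and the terms containing $D$ cancel:
\[
\mathcal F=wB+(w-1)\left\{q+w\left[K+\lambda^2(2a^2-q)\right]\right\}.
\]
This is positive because $K>q$ and $\lambda\leq1$.

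\emph{Step 3: the region $w<1$.} We use $\nu_0^2=w\gamma^2+(1-w)q-w(1-w)(\Gamma-\gamma)^2$ and $\dot\Gamma=-(H-2a\kappa)\Gamma$. This gives
\[
\mathcal F=wB+2D\Gamma-(1-w)\left\{2q-2a\kappa\Gamma+w\left[2k+2\Gamma\gamma+\lambda^2(2a^2-q)\right]\right\}.
\]
Insert $D=(1-w)(\Gamma+\Delta)$, and use $wB\geq w(1-w)B$ and $a\kappa\Gamma\geq wa\kappa\Gamma$. By Lemma~\ref{lem:apriori},
\[
\mathcal F\geq w(1-w)(4k-T),\qquad T=2k+2\Gamma(\gamma-a\kappa)+\lambda^2(2a^2-q)-B .
\]
It remains to check that $T\leq4k$.

If $s>0$, then $b>s$ gives $\lambda\leq\kappa$, so $\gamma-a\kappa\leq\kappa s\leq k/\Gamma$. Also $b>a$ gives $B\geq2\lambda^2a^2$. Hence $T\leq4k$.

If $s<0$, then $\gamma-a\kappa=|s|(a|s|/q-1)<0$. With $a=b+|s|$, we obtain
\[
T\leq k+s^2+4b|s|+(3s^2-k)\frac{b^2}{q},\qquad b|s|<k-s^2,
\]
where the second inequality is $k+as>0$. There are three cases.
\begin{itemize}
\item If $(3s^2-k)(b^2-q)\leq0$, the last term is at most $3s^2-k$, and $T\leq4k$.
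\item If $3s^2<k$ and $b^2<q$, then $b|s|<\frac23k$, and $T\leq k+\frac13k+\frac83k=4k$.
\item If $3s^2>k$ and $b^2>q$, then $b|s|>\frac23k>k-s^2$, which is impossible.
\end{itemize}

\emph{Step 4: comparison.} As long as $\epsilon>0$, the difference $d=\nu-\nu_0$ obeys
\[
\dot d=\mathcal F+(2D-H+4a\kappa-\nu-\nu_0)\,d .
\]
By Eqs.~\eqref{hor} and \eqref{nuhor}, near the horizon $d=O(\rho)$ and its coefficient is $-\rho^{-1}+O(\rho)$. The integrating factor is thus asymptotic to $\rho$, and its product with $d$ starts from zero and is nondecreasing. So $\nu\geq\nu_0>0$. By Eq.~\eqref{eE}, $\ln(\epsilon/E)$ cannot tend to $-\infty$ at a point of the first descent. Hence $\epsilon$ never vanishes.
\end{proof}

\begin{theorem}\label{th:un}
For $\Lambda>3/8$ and $r_H\geq1$ there is exactly one nodeless hairy black hole, up to $\phi\to-\phi$. Its value $\phi_H$ depends continuously on $(\Lambda,r_H)$.
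\end{theorem}

\begin{proof}
Existence is Theorem~\ref{th:ex}. Suppose that $\phi_H=\alpha_1$ and $\phi_H=\alpha_2>\alpha_1$ both give nodeless black holes. Write $E(\phi;\alpha)$ for the energy on the first descent with $\phi_H=\alpha$.

Fix $\phi\in(0,\alpha_1)$ and increase $\alpha$ from $\alpha_1$. The condition that the first descent contains $\phi$ is open. While it holds, Lemma~\ref{lem:barrier} gives $E(\phi;\alpha)\geq E(\phi;\alpha_1)>0$. It cannot fail in a limit, because near a solution that stalls at or before $\phi$ the energy at $\phi$ is arbitrarily small. So it holds on $[\alpha_1,\alpha_2]$, and $E(\phi;\alpha)\leq E(\phi;\alpha_2)$ there.

By Lemma~\ref{lem:shoot}(ii), we can choose $\phi_1>0$ such that $w=1+V/E\geq2$ for $\alpha=\alpha_2$ and $0<\phi\leq\phi_1$. The same is then true for all $\alpha\in[\alpha_1,\alpha_2]$. In this range Eq.~\eqref{eE} gives
\[
\frac{d}{d\rho}\ln\frac\epsilon E\geq\frac{wH}2=-\frac14\frac{d}{d\rho}\ln E .
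\]
So $\epsilon E^{-3/4}$ is nondecreasing in $\rho$. It is therefore at least $c>0$, its minimum over $\alpha\in[\alpha_1,\alpha_2]$ at $\phi=\phi_1$. Integration over $\alpha$ yields
\[
4E(\phi;\alpha_2)^{1/4}\geq c\,(\alpha_2-\alpha_1)\qquad\text{for all }0<\phi\leq\phi_1 .
\]
This contradicts $E\to0$ and proves uniqueness.

Every other value of $\phi_H$ either stalls with $\mathcal N=0$ or has $\mathcal N\geq1$. These are disjoint open conditions. The first holds near $\Lambda^{-1/2}$ and the second for large $\phi_H$, so they fill the two intervals on either side of the black hole. Since they are also open in $(\Lambda,r_H)$, the dividing value is continuous.
\end{proof}

The nodeless solutions computed in Ref.~\cite{CL} thus belong to a single branch over $\Lambda\in(3/8,\infty)$, with no folds and no second component. For $3/8<\Lambda\leq6/5$ and $r_H\geq1$ the classification is complete: the only static spherical black holes with $\phi\to0$ are the Schwarzschild solution and this pair.

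\subsection{The Number of Unstable Modes}

\begin{theorem}\label{th:modes}
A hairy black hole with $n$ nodes has at least $n+1$ unstable radial modes. A nodeless one with $r_H\geq1$ has exactly one.
\end{theorem}

\begin{proof}
For the lower bound we adapt the familiar flat-space use of the translation mode as a test function. Eqs.~\eqref{sys} and \eqref{con} give $\dot a+Ha=k-V$, so the scalar equation reads $a\dot z=V_\phi-(k-V)z$. Differentiating it and using $\dot a=as-\frac12a^2z^2$, we get
\[
Lz=2kz-2s\dot z .
\]
The function $u=U/r$ satisfies $\dot u=su$ and $\ddot u+H\dot u=(s^2-k)u$. Since $uz=U\phi'$, it follows that
\begin{equation}
L(U\phi')=q\,U\phi' .
\end{equation}
Now $U\phi'$ vanishes at the horizon and at the $n$ other turning points, and it decays exponentially. Restricting $Z=rU\phi'$ to the $n+1$ arcs gives functions in $H^1(dr_*)$ with disjoint supports. On each of them the quadratic form of Eq.~\eqref{schr} equals $-\int Ur^2q\,(U\phi')^2d\rho<0$. The min-max principle yields $n+1$ negative eigenvalues.

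For a nodeless black hole with $r_H\geq1$, the first descent is the whole exterior. By Eq.~\eqref{lin} and Lemma~\ref{lem:barrier}, $\dot\xi>0$ at every zero of $\xi$. So the static solution $\psi=z\xi$ has at most one zero. On an interval where a solution of $L\psi=0$ does not vanish, the quadratic form is nonnegative on compactly supported functions, by Jacobi's factorization. By density, it is nonnegative on all $H^1$ functions that vanish at the zero of $\psi$. This subspace has codimension at most one, so there is at most one negative eigenvalue.
\end{proof}

\section{Conclusion}\label{sec:con}

We have settled the existence problem for static spherical hairy black holes with the inverted Mexican hat potential, for every coupling, horizon radius and node number. A black hole always damps the scalar field more strongly than a planar wall does, but the excess becomes negligible when $\phi_H$ is large. This is why the thresholds $\Lambda_n$ are sharp and independent of $r_H$.

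For $\mu r_H^2\geq1$ we have also proved that the nodeless solution is unique at every coupling for which it exists. It has exactly one unstable radial mode, so the instability found numerically in Ref.~\cite{CL} is the only one in this sector.

We have not proved uniqueness for $\mu r_H^2<1$ or for solutions with nodes, and we have no closed form for $\Lambda_n$ when $n\geq1$. The restriction on the radius enters only through Lemma~\ref{lem:apriori}. Removing it would require a sharper barrier in the region where $V<0$.

\end{document}
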